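\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A companion with any number of rows]{A Companion to Capparelli's Identities\\ with Any Number of Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Uncu found a companion to Capparelli's identities in which the residue of a part modulo $3$ is restricted by the parity of its index. They evaluated its generating function under a bound on the largest part. We extend their theorem from partitions to arrays with any number of rows. The arrays are indexed by a finite set $B$ of non-negative integers, and $B=\{0\}$ is the original case. For every $B$ and every bound we express the generating function, with Boulet's four parameters, through supersymmetric Schur functions. With the bound removed, we show that the refined Capparelli specialization counts partitions into distinct colored parts exactly when all elements of $B$ have the same parity.
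\end{abstract}

\maketitle

\section{Introduction and Notation}

By a partition we mean a weakly decreasing finite list $\pi=(\pi_1,\pi_2,\dots)$ of positive integers, to which zeros may be appended. Its norm $|\pi|$ is the sum of its parts. We identify $\pi$ with the set of cells $(r,s)$ with $1\le s\le\pi_r$, and call $s-r$ the content of $(r,s)$. A horizontal (vertical) strip is a skew diagram with at most one cell in each column (row). All series are formal, and
\[
(a;q)_L=\prod_{n=0}^{L-1}(1-aq^n),\qquad (a,b;q)_L=(a;q)_L(b;q)_L,
\]
with $1/(q;q)_L=0$ for $L<0$. We fix $m\in\{1,2\}$ and put $m_r=m$ for odd $r$ and $m_r=3-m$ for even $r$.

Write $C_m(n)$ for the number of partitions of $n$ into distinct parts $\not\equiv\pm m\pmod 6$. Write $D_m(n)$ for the number of partitions of $n$ without the part $m$ in which neighboring parts differ by at least $2$, and by at least $4$ unless $3$ divides their sum. Capparelli's identities are the following.

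\begin{theorem}[Andrews \cite{An}; Capparelli \cite{Ca}; Alladi, Andrews, Gordon \cite{AAG}]
For all $n\ge0$ we have $C_m(n)=D_m(n)$.
\end{theorem}

Define the \emph{level} of an integer $t$ as $\lfloor t/3\rfloor+\lceil t/3\rceil$. Thus $3h$ has level $2h$, while $3h+1$ and $3h+2$ have level $2h+1$. Berkovich and Uncu \cite{BU} studied the partitions whose levels strictly decrease and which satisfy $\pi_s\not\equiv(-1)^{s+1}m\pmod 3$. Let $P_{m,N}(i,j,q)$ be the generating function of those with levels at most $N$, with $i$ parts $\equiv2$ and with $j$ parts $\equiv1\pmod 3$. Put $\omega=3i^2+3j^2+(-1)^mm(i-j)$.

\begin{theorem}[Berkovich, Uncu {\cite[Theorem 2.2]{BU}}]\label{thm:BU}
For $M,i,j\ge0$,
\begin{equation}\label{eq:BU}
P_{m,2M}(i,j,q)=\frac{q^{\omega}\,(q^6;q^6)_M}{(q^6;q^6)_i\,(q^6;q^6)_j\,(q^3;q^3)_{M-i-j}}.
\end{equation}
\end{theorem}

They gave a similar product for odd bounds, and concluded that $C_m(n)$ counts their partitions of $n$. This result is closely tied to Boulet's four-parameter identity \cite{Bo}, whose bounded forms are due to Ishikawa and Zeng \cite{IZ} and to Berkovich and Uncu \cite{BU2}. Fu and Zeng \cite{FZ} extended the companion to every modulus and gave a bounded version with six parameters. Xia \cite{Xi} recently proved the inequalities conjectured in \cite{BU}. All of these results concern a single row of parts. We allow any number of rows.

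Let $B=\{\beta_1>\dots>\beta_k\}$ be a non-empty set of non-negative integers. A \emph{companion array} for $B$ is a family $(\pi_{r,s})_{1\le r\le k,\ s\ge1}$ of non-negative integers such that
\begin{enumerate}[\itshape i.]
\item $\pi_{r,s}\not\equiv(-1)^{r+s}m\pmod 3$,
\item the levels weakly decrease along rows and down columns, and
\item no level in $B$ is repeated in a column, and no other level is repeated in a row.
\end{enumerate}
These conditions force row $r$ to have level $\beta_r$ from some point on. The \emph{ground array} has level $\beta_r$ throughout row $r$, and every companion array differs from it in finitely many cells. Let $A_{m,B}(n,i,j)$ count the companion arrays that exceed the ground array by $n$ in the sum of the entries, by $i$ in the number of entries $\equiv2$, and by $j$ in the number of entries $\equiv1\pmod 3$. If $B$ consists of even numbers, then $i$ and $j$ are simply the numbers of such entries. For $B=\{0\}$ we recover the partitions of \cite{BU}.

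\begin{theorem}\label{thm:comp}
\textup{(a)} Let $B$ consist of even numbers. Then $A_{m,B}(n,i,j)$ equals the number of $k$-tuples $(\sigma_1,\dots,\sigma_k)$ of partitions into distinct parts such that
\begin{enumerate}[\itshape i.]
\item $\sigma_s$ has no part $\equiv\pm m_s\pmod 6$ and no part $3(\beta_r-\beta_s)/2$ with $r<s$, and
\item together they have norm $n$, $i$ parts $\equiv 2$ and $j$ parts $\equiv1\pmod 3$.
\end{enumerate}
\textup{(b)} For arbitrary $B$, the series $\sum A_{m,B}(n,i,j)x^iy^jq^n$ is a product of factors of the form $1+x^iy^jq^n$, with $i,j\in\mathbb Z$ and $n\ge1$, if and only if all elements of $B$ have the same parity.
\end{theorem}

Table~\ref{tab} illustrates part (a). On each side the first two objects have $(i,j)=(0,0)$ and the other three have $(i,j)=(1,1)$.

\begin{table}[htb]
\caption{Theorem~\ref{thm:comp}(a) with $m=1$, $B=\{2,0\}$ and $n=6$. The last column of each array repeats forever.}\label{tab}
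\begin{tabular}{rc}
Arrays: &
$\begin{pmatrix}9&3\\0&0\end{pmatrix}\
\begin{pmatrix}6&3\\3&0\end{pmatrix}\
\begin{pmatrix}8&4&3\\0&0&0\end{pmatrix}\
\begin{pmatrix}8&3\\1&0\end{pmatrix}\
\begin{pmatrix}5&3\\4&0\end{pmatrix}$\\[3ex]
Pairs: & $((6),\emptyset),\ (\emptyset,(6)),\ ((4,2),\emptyset),\ ((3,2),(1)),\ (\emptyset,(5,1))$
\end{tabular}
\end{table}

Our main result, Theorem~\ref{thm:main}, extends the bounded formula \eqref{eq:BU}. It holds for every $B$ and every bound, keeps all four of Boulet's parameters, and allows any choice of the levels that may repeat in a row.

The proof slices an array in two directions. This strategy, and the operator argument in Lemma~\ref{lem:values}, come from Young's enumeration of four-colored plane partitions \cite{Yo}. Lin \cite{Li} extended that work to a special class of asymptotic shapes. The sequences of partitions that appear are those of the steep tilings of Bouttier, Chapuy and Corteel \cite{BCC}. A sum of the same form as \eqref{eq:main} occurs in the work of Takasaki and Nakatsu on the closed topological vertex \cite{TN}. The step that handles an arbitrary $B$ here is Lemma~\ref{lem:diag}, in which the second slicing runs between the two components of a $2$-quotient.

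Section~\ref{sec:gf} states the main theorem and its combinatorial form, Theorem~\ref{thm:refined}. Section~\ref{sec:proof} proves the main theorem. In Section~\ref{sec:comp} we prove Theorems~\ref{thm:refined} and~\ref{thm:comp} and recover Theorem~\ref{thm:BU}. Section~\ref{sec:further} treats plane partitions and other moduli.

\section{Generating Functions and Slicings}\label{sec:gf}

An entry of a companion array is determined by its level and its cell, so we work with levels. Let $a,b,c,d$ be variables and $Q=abcd$. For integers $p$ and $e$ define $w(p,e)$ by
\[
\begin{array}{c|cc}
 & p\text{ odd}&p\text{ even}\\\hline
e\text{ even}&a&b\\
e\text{ odd}&c&d
\end{array}
\qquad\text{and put}\qquad W(\beta,p)=\prod_{h=\beta+1}^{p}w(h,0)\,w(h,1).
\]

\begin{definition}\label{def:Z}
Let $B,R\subseteq\{0,\dots,N\}$ with $B\neq\emptyset$. Let $\beta_1>\dots>\beta_k$ be the elements of $B\cap R$, and $\beta'_1>\dots>\beta'_{k'}$ those of $B\setminus R$. A $(B,R)$-array is a filling $\pi$ of the region $\{(r,s):r,s\ge1,\ r\le k\text{ or }s\le k'\}$ by numbers from $\{0,\dots,N\}$ such that
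\begin{enumerate}[\itshape i.]
\item rows and columns weakly decrease,
\item no element of $R$ is repeated in a column, and no other number is repeated in a row,
\item row $r\le k$ is eventually equal to $\beta_r$, and column $s\le k'$ is eventually equal to $\beta'_s$.
\end{enumerate}
The least such array is $\bar\pi_{r,s}=\max(\beta_r,\beta'_s)$, where an undefined term is omitted. Set
\[
w(\pi)=\prod_{(r,s)}\ \prod_{p=\bar\pi_{r,s}+1}^{\pi_{r,s}}w(p,s-r),\qquad Z_{B,R,N}=\sum_\pi w(\pi).
\]
\end{definition}

For $B=R=\{0\}$ this is Boulet's weight on partitions into distinct parts at most $N$. For any $B$, the $(B,B)$-arrays are the arrays of levels of the companion arrays with levels at most $N$. Under the substitution
\begin{equation}\label{eq:sub}
(a,b,c,d)=\begin{cases}(xq^2,\ q/x,\ yq,\ q^2/y)&\text{if }m=1,\\ (yq,\ q^2/y,\ xq^2,\ q/x)&\text{if }m=2,\end{cases}
\end{equation}
$w(\pi)$ becomes $x^iy^jq^n$, with $n,i,j$ as in the introduction.

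For a finite set $S=\{u_1<u_2<\cdots\}$ of non-negative integers, let $[S]$ be the partition with parts $u_h-h+1$. Put
\[
S_0=\{u:N-2u\in B\},\qquad S_1=\{u:N-2u-1\in B\},
\]
where $u$ runs over the integers, and let
\[
\mu=[S_0],\qquad \nu=[S_1],\qquad \delta=|S_0|-|S_1|.
\]
So $(\mu,\nu)$ is the $2$-quotient of the partition $[N-B]$. Let $H_\mu=\prod(1-Q^h)$, where $h$ runs over the hook lengths of $\mu$.

Define monomials $z_l$ for $l\in\mathbb Z$ by
\[
z_0=1,\qquad z_{l+1}=g_lz_l,\qquad g_{2e}=w(N-1,e),\qquad g_{2e+1}=w(N,e).
\]
For even $N$ the sequence $z_0,z_1,\dots$ is $1,a,ab,abc,Q,aQ,\dots$. Let
\[
J=\{l\text{ odd}:l>0\}\cup\{l\text{ even}:l>-2\delta\},\qquad
K=\prod_{\substack{l\in J,\ l'\notin J\\ l<l'}}\Bigl(1+\frac{z_{l'}}{z_l}\Bigr).
\]
The product $K$ has $\delta(\delta-1)/2$ factors. We use the alphabets
\[
X=(z_l)_{l\in J},\qquad Y=(1/z_l)_{l\notin J}.
\]
Each is ordered by increasing total degree, and a letter is called even or odd according to the parity of $l$.

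The supersymmetric skew Schur function $s_{\mu/\eta}(X)$ is the sum of the products of the entries over all fillings of $\mu/\eta$ from $X$ that weakly increase in rows and columns, with no even letter repeated in a column and no odd letter repeated in a row \cite[I.5, Ex.~23]{Ma}.

We write $F\doteq G$ if $F/G$ is a Laurent monomial up to sign. Since $Z_{B,R,N}$ is a power series with constant term $1$, such a relation determines it completely.

\begin{theorem}\label{thm:main}
For every $N\ge0$ and every non-empty $B\subseteq\{0,\dots,N\}$,
\begin{equation}\label{eq:main}
Z_{B,B,N}\doteq H_\mu H_\nu\,K\sum_{\eta\subseteq\mu\cap\nu}s_{\mu/\eta}(X)\,s_{\nu/\eta}(Y).
\end{equation}
Moreover, for every $R\subseteq\{0,\dots,N\}$ we have $Z_{B,R,N}=Z_{B,B,N}/\Pi(R)$, where
\[
\Pi(R)=\prod\bigl(1-W(\beta,p)\bigr)
\]
is taken over the pairs $\beta<p\le N$ with $\beta\in B$ and $p\notin B$ that lie both in $R$ or both outside $R$.
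\end{theorem}

For instance, $B=\{2,1\}$ and $N=4$ give $\mu=\nu=(1)$ and $\delta=0$. There are sixteen arrays, and
\[
Z_{B,B,4}=(1-Q)^2+(a+ab+abc+Q)(1+d+cd+bcd).
\]

The theorem rests on two lemmas. The first comes from slicing an array by the values of its entries, and the second from slicing it along diagonals.

\begin{lemma}\label{lem:values}
The series $\Pi(R)\,Z_{B,R,N}$ does not depend on $R$.
\end{lemma}

\begin{lemma}\label{lem:diag}
For $R_0=\{0\le p\le N:p\equiv N\pmod 2\}$,
\[
Z_{B,R_0,N}\doteq K\sum_{\eta}s_{\mu/\eta}(X)\,s_{\nu/\eta}(Y).
\]
\end{lemma}

When $B$ consists of even numbers and $N=2M$, we have $\nu=\emptyset$, and $\mu$ has the parts $M-\beta_r/2-r+1$. Theorem~\ref{thm:main} then has a direct reading in Capparelli's residue classes.

\begin{definition}\label{def:C}
For such $B$ and $M$, let $\overline C_{m,B,M}(n,i,j)$ count the tuples $(T,\sigma_1,\dots,\sigma_k)$ in which
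\begin{enumerate}[\itshape i.]
\item $T$ is a filling of $\mu$ by non-negative integers $\not\equiv\pm m_k\pmod 6$ that weakly increases in rows and columns,
\item no multiple of $3$ is repeated in a column of $T$, while the other entries exceed $3(k-1)$ and are not repeated in a row,
\item $\sigma_r$ has distinct parts less than $3(r-1)$, none of them $\equiv0,3,\pm m_r\pmod 6$,
\item the entries and parts add up to $n+3\sum_r(r-1)\mu_r$, with $i$ of them $\equiv2$ and $j$ of them $\equiv1\pmod 3$.
\end{enumerate}
Let $\overline A_{m,B,M}(n,i,j)$ count the $(B,R_0)$-arrays with $N=2M$ that have weight $x^iy^jq^n$ under \eqref{eq:sub}.
\end{definition}

\begin{theorem}\label{thm:refined}
If $B\subseteq\{0,2,\dots,2M\}$, then
\[
\overline A_{m,B,M}(n,i,j)=\overline C_{m,B,M}(n,i,j).
\]
The companion arrays for $B$ with entries at most $3M$ and with given $i,j$ have the generating function
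\begin{equation}\label{eq:refined}
\prod_{h}(1-q^{6h})\sum_{n\ge0}\overline C_{m,B,M}(n,i,j)\,q^n,
\end{equation}
where $h$ runs over the hook lengths of $\mu$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:values}]
Let $\pi$ be a $(B,R)$-array and $0\le p\le N+1$. The cells with entry at least $p$ form a diagram. It has one infinite row for each $\beta_r\ge p$ and one infinite column for each $\beta'_s\ge p$. Deleting these rows and columns leaves a partition $\kappa^p$, and $\kappa^0=\kappa^{N+1}=\emptyset$.

Suppose $p\in R$, so that no column contains $p$ twice. If $p\notin B$, this says that $\kappa^p/\kappa^{p+1}$ is a horizontal strip. If $p\in B$, one more row has become infinite, and the condition reads
\[
\infty\ge\kappa^{p+1}_1\ge\kappa^p_1\ge\kappa^{p+1}_2\ge\kappa^p_2\ge\cdots.
\]
That is, $\kappa^{p+1}/\kappa^p$ is a horizontal strip. For $p\notin R$ the transposed statements hold.

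Hence the arrays correspond bijectively to the sequences $\emptyset=\kappa^{N+1},\dots,\kappa^0=\emptyset$ in which the step from $\kappa^{p+1}$ to $\kappa^p$ adds a strip if $p\notin B$ and removes one if $p\in B$. The strip is horizontal if $p\in R$ and vertical otherwise.

The cells of $\kappa^p$ come from the cells with $\bar\pi_{r,s}<p\le\pi_{r,s}$. Each deleted row or column shifts contents by $\pm1$. So a cell of content $e$ in $\kappa^p$ contributes the factor
\[
w\bigl(p,\ e+\#\{\beta\in B:\beta\ge p\}\bigr)
\]
to $w(\pi)$. This factor does not depend on $R$. On the ring of symmetric functions, let $G_p$ be the operator that multiplies the Schur function $s_\kappa$ by the product of these factors over the cells of $\kappa$.

For $n\ge1$ let $\alpha_{-n}$ be multiplication by the $n$th power sum, and let $\alpha_n$ be its adjoint. Then $[\alpha_n,\alpha_{-n}]=n$, and all other pairs commute. Put $\epsilon_p=1$ for $p\in R$ and $\epsilon_p=-1$ otherwise. Define
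\[
\Gamma_p=\exp\sum_{n\ge1}\frac{\epsilon_p^{\,n-1}}{n}\,\alpha_{\pm n},
\]
with the upper sign if $p\in B$ and the lower sign if $p\notin B$. By the Pieri rules,
\begin{equation}\label{eq:op}
Z_{B,R,N}=\langle 1,\ \Gamma_0\,G_1\Gamma_1\,G_2\Gamma_2\cdots G_N\Gamma_N\,1\rangle.
\end{equation}
Since $G_p$ multiplies $s_\kappa$ by a monomial of degree $|\kappa|$, all expressions below are formal power series in $a,b,c,d$.

Factor $\Gamma_p=O_pE_p$, where $O_p$ collects the odd $n$ and
\[
E_p=\exp\Bigl(\epsilon_p\sum_{n\ge1}\frac{\alpha_{\pm2n}}{2n}\Bigr).
\]
The operator $O_p$ does not depend on $R$ and commutes with every $\alpha_{\pm2n}$. By the Murnaghan--Nakayama rule, $\alpha_{-2n}$ adds border strips of size $2n$, with signs. Such a strip has $n$ cells of even content and $n$ cells of odd content. Therefore
\[
G_p\,\alpha_{-2n}=W(p-1,p)^n\,\alpha_{-2n}\,G_p,\qquad
\alpha_{2n}\,G_p=W(p-1,p)^n\,G_p\,\alpha_{2n}.
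\]

In \eqref{eq:op}, move each $E_\beta$ with $\beta\in B$ to the right end, where it fixes $1$. When it passes $E_p$ with $p>\beta$ and $p\notin B$, it produces the scalar
\[
\exp\Bigl(\epsilon_\beta\epsilon_p\sum_{n\ge1}\frac{W(\beta,p)^n}{2n}\Bigr)=\bigl(1-W(\beta,p)\bigr)^{-\epsilon_\beta\epsilon_p/2}.
\]
Then move the remaining $E_p$ to the left end, where they do not affect the pairing with $1$. What is left is $Z^\circ=\langle1,O_0G_1O_1\cdots G_NO_N1\rangle$. Thus
\[
\Pi(R)\,Z_{B,R,N}=Z^\circ\prod_{\substack{\beta\in B,\ p\notin B\\ \beta<p\le N}}\bigl(1-W(\beta,p)\bigr)^{1/2},
\]
and the right side does not involve $R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
Here $k=|S_0|$, $k'=|S_1|$ and $\delta=k-k'$. Replace each entry $p$ by $N-p$. We obtain the fillings by non-negative integers that weakly increase, with no even number repeated in a column and no odd number repeated in a row. The infinite rows end in the numbers $2u$ for $u\in S_0$, and the infinite columns end in the numbers $2u+1$ for $u\in S_1$. The upper bound $N$ is then automatic. For adjacent entries the conditions are equivalent to
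\begin{equation}\label{eq:adj}
\begin{aligned}
\lceil t/2\rceil&\le\lfloor t'/2\rfloor&&\text{if $t'$ is to the right of $t$},\\
\lfloor t/2\rfloor&<\lceil t'/2\rceil&&\text{if $t'$ is below $t$}.
\end{aligned}
\end{equation}

\emph{Step 1: the diagonals.} The diagonal of content $e$ has $\ell_e$ cells, where
\[
\ell_e=\max(k,k'-e)\quad(e\ge0),\qquad \ell_e=\max(k+e,k')\quad(e\le0).
\]
Let $t_1,\dots,t_{\ell_e}$ be its entries, read from the top. Apply \eqref{eq:adj} along the two routes from $(r,s)$ to $(r+1,s+1)$. This shows that both $\lfloor t_h/2\rfloor$ and $\lceil t_h/2\rceil$ strictly increase with $h$. Entries outside the first row are positive, again by \eqref{eq:adj}. So we may define partitions
\[
\rho^{2e}=\bigl[\{\lfloor t_h/2\rfloor\}\bigr],\qquad
\rho^{2e+1}=\begin{cases}\bigl[\{\lceil t_h/2\rceil\}\bigr]&\text{if }e\ge0,\\[2pt] \bigl[\{\lceil t_h/2\rceil-1\}\bigr]&\text{if }e<0.\end{cases}
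\]
These two partitions determine the diagonal. We have $\rho^l=\nu$ for $l\ll0$ and $\rho^l=\mu$ for $l\gg0$.

Call the passage from $\rho^{l-1}$ to $\rho^l$ move $l$. Since $\lceil t/2\rceil-\lfloor t/2\rfloor\in\{0,1\}$, an odd move $l$ adds a vertical strip if $l>0$ and removes one if $l<0$.

For the even moves we use the following fact about increasing sequences $u,u'$ of non-negative integers of given lengths. The finite chain
\[
u_1\le u'_1<u_2\le u'_2<\cdots
\]
holds exactly when $[u']/[u]$ is a horizontal strip, if the chain ends with a term of $u'$. If it ends with a term of $u$, it holds exactly when $[u]/[u']$ is a horizontal strip.

Let $f_h$ be the floors $\lfloor t_h/2\rfloor$ on diagonal $e$, and let $\hat f_h$ be the ceilings on diagonal $e-1$. These two diagonals form a zigzag, along which \eqref{eq:adj} reads
\[
\begin{aligned}
&\hat f_1\le f_1<\hat f_2\le f_2<\cdots&&(e\ge1),\\
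&f_1\le\hat f_1-1<f_2\le\hat f_2-1<\cdots&&(e\le0).
\end{aligned}
\]
By the formula for $\ell_e$, a non-empty zigzag ends on diagonal $e$ exactly when $e>-\delta$. So move $2e$ adds a horizontal strip if $e>-\delta$ and removes one otherwise. In summary:
\begin{quote}
$(*)$ Move $l$ adds a strip if $l\in J$ and removes one if $l\notin J$. The strip is horizontal for even $l$ and vertical for odd $l$.
\end{quote}

\emph{Step 2: the converse.} Take any sequence that obeys $(*)$, equals $\nu$ for $l\ll0$ and equals $\mu$ for $l\gg0$. Step 1 can be reversed provided $\rho^{2e}$ and $\rho^{2e+1}$ have at most $\ell_e$ parts. This is automatic, because a horizontal strip changes the number of parts by at most one.

Indeed, if $e\ge0$, the only removals after $\rho^{2e}$ are $\max(0,-\delta-e)$ horizontal strips, and $\mu$ has at most $k$ parts. This gives the bound $k+\max(0,-\delta-e)=\ell_e$. If $e<0$, the only additions before $\rho^{2e+1}$ are $\max(0,e+\delta)$ horizontal strips, and $\nu$ has at most $k'$ parts. This gives the bound $k'+\max(0,e+\delta)=\ell_e$. So the arrays correspond bijectively to these sequences.

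\emph{Step 3: the weight.} Raise an entry of $\pi$ of content $e$ from $p-1$ to $p$. This lowers the corresponding $\lfloor t/2\rfloor$ by one if $p\not\equiv N\pmod 2$, and lowers $\lceil t/2\rceil$ by one otherwise. Let $\bar\rho$ be the sequence of $\bar\pi$. Since $g_l=z_{l+1}/z_l$,
\[
w(\pi)=\prod_l g_l^{\,|\bar\rho^l|-|\rho^l|}=\Theta^{-1}\prod_l z_l^{\,|\rho^l|-|\rho^{l-1}|},\qquad
\Theta=\prod_l z_l^{\,|\bar\rho^l|-|\bar\rho^{l-1}|}.
\]
Apart from the fixed monomial $\Theta$, a cell added in move $l$ has weight $z_l$, and a cell removed in move $l$ has weight $1/z_l$.

\emph{Step 4: the sum.} The skew dual Cauchy identity \cite[I.5, Ex.~26]{Ma} states that, for fixed partitions $\lambda$ and $\gamma$,
\[
\sum_{\rho}\xi^{|\rho/\lambda|}\zeta^{|\rho/\gamma|}=(1+\xi\zeta)\sum_{\eta}\zeta^{|\lambda/\eta|}\xi^{|\gamma/\eta|}.
\]
Here $\rho/\lambda$ and $\gamma/\eta$ are strips of one kind, $\rho/\gamma$ and $\lambda/\eta$ are strips of the other kind, and both sums are finite.

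Whenever an addition $l$ precedes a removal $l'$, the indices $l$ and $l'$ have opposite parity. So finitely many uses of the identity bring all removals before all additions. The total factor produced is $\prod(1+z_l/z_{l'})\doteq K$. The rearranged sequences descend from $\nu$ to some $\eta$ and then ascend to $\mu$. The descents are enumerated by $s_{\nu/\eta}(Y)$ and the ascents by $s_{\mu/\eta}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Pi(B)=1$, so Lemma~\ref{lem:values} gives the second assertion. The product $\Pi(R_0)$ runs over the pairs with $p\equiv\beta\pmod2$, and for these $W(\beta,p)=Q^{(p-\beta)/2}$. The hook lengths of $[S]$ are the differences $u-u'$ with $u\in S$, $u'\notin S$ and $0\le u'<u$ \cite[I.1, Ex.~1]{Ma}. Hence $\Pi(R_0)=H_\mu H_\nu$, and \eqref{eq:main} follows from Lemma~\ref{lem:diag}.
\end{proof}

\section{Companions to Capparelli's Identities}\label{sec:comp}

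The substitution \eqref{eq:sub} is in force throughout this section. An integer $t$ has weight $q^t$, $yq^t$ or $xq^t$ according as $t\equiv0$, $1$ or $2\pmod 3$.

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Here $\delta=k$ and $\nu=\emptyset$, so $Z_{B,R_0,2M}\doteq Ks_\mu(X)$. Fix $r\le k$. As $l$ increases from $2-2r$, the ratio $z_l/z_{2-2r}$ runs through the weights of the non-negative integers $\not\equiv\pm m_r\pmod6$, in increasing order. Even $l$ give the multiples of $3$, and $l=0$ gives $3(r-1)$.

It follows that the factors of $K$ with $l=2-2r$ generate the partitions $\sigma_r$ of Definition~\ref{def:C}. Likewise $s_\mu(X)/z_{2-2k}^{|\mu|}$ generates the fillings $T$. The unique lightest tuple has every $\sigma_r$ empty and has $3(r-1)$ throughout row $r$ of $T$. This fixes the monomial in $\doteq$ and proves the first assertion. The second follows from $Z_{B,B,2M}=H_\mu Z_{B,R_0,2M}$ and $Q=q^6$.
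\end{proof}

Take $B=\{0\}$. Then $\mu=(M)$, and $T$ is a row of $M$ integers $\not\equiv\pm m\pmod 6$. It consists of $i$ distinct entries from one class modulo $6$, $j$ distinct entries from another, and $M-i-j$ multiples of $3$. So \eqref{eq:refined} is exactly \eqref{eq:BU}.

For $B=\{0\}$ and $N=2M+1$ we have $\mu=\emptyset$, $\nu=(M)$ and $K=1+a$. The alphabet $z_2Y$ is $1,ab,abc,Q,aQ,\dots$, which is the previous alphabet without the letter $a$. For $m=1$, Theorem~\ref{thm:main} therefore gives
\begin{align*}
P_{1,2M+1}(i,j,q)&=q^{6i}P_{1,2M}(i,j,q)+q^{6i-4}P_{1,2M}(i-1,j,q)\\
&=\frac{q^\omega\,(q^6;q^6)_M\,(1-q^{3(M+1+i-j)})}{(q^6;q^6)_i\,(q^6;q^6)_j\,(q^3;q^3)_{M+1-i-j}}.
\end{align*}
For $m=2$ the same computation gives this product with $j-i$ in place of $i-j$ in the last factor of the numerator. This recovers the odd case of \cite[Theorem 2.2]{BU}.

We now remove the bound. Put
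\[
Z_B=\lim_{N\to\infty}Z_{B,B,N}=\sum A_{m,B}(n,i,j)\,x^iy^jq^n.
\]
Let $v=q^{3/2}$, and let $\tau_e=a/v$ for even $e$ and $\tau_e=c/v$ for odd $e$. Then $w(p,e)$ equals $v\tau_e$ for odd $p$ and $v/\tau_e$ for even $p$. We may treat $v,\tau_0,\tau_1$ as independent variables. Define
\[
F^\pm_s=(-v^2;v^2)_\infty\prod_{l\ge0}\bigl(1+\tau_{l+s-1}^{\pm1}v^{2l+1}\bigr).
\]
The product $F_s^+$ generates the partitions into distinct parts $\not\equiv\pm m_s\pmod 6$.

\begin{lemma}\label{lem:det}
We have $Z_B\prod_{r<s}\bigl(1-W(\beta_s,\beta_r)\bigr)\doteq\Delta_B$, where $\Delta_B$ is the $k\times k$ determinant whose $(r,s)$ entry is
\[
v^{\beta_r(s-1)}F^+_s\quad(\beta_r\text{ even}),\qquad
v^{\beta_r(s-1)}\tau_1\cdots\tau_{s-1}F^-_s\quad(\beta_r\text{ odd}).
\]
\end{lemma}

\begin{proof}
Let $u(p,e)=w(1,e)\cdots w(p,e)$. Consider the planar graph on the points $(p,e)$ with $0\le p\le N+1$ and $1-k\le e\le L$. Its edges are
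\begin{enumerate}[\itshape i.]
\item $(p+1,e)\to(p,e)$, of weight $1$,
\item $(p,e)\to(p,e+1)$ for $p\in B$, of weight $u(p,e)$,
\item $(p+1,e)\to(p,e+1)$ for $p\notin B$, of weight $u(p,e)$.
\end{enumerate}
Take a $(B,B)$-array that agrees with $\bar\pi$ in all cells of content at least $L$. Its row $r$ is a path from $(N+1,1-r)$ to $(\beta_r,L)$, where an entry $p$ of content $e<L$ is the edge of weight $u(p,e)$.

If $p'$ is the entry below this one, then path $r+1$ reaches height $e$ at abscissa $p'$. Path $r$ leaves that height from abscissa $p$ if $p\in B$, and from $p+1$ otherwise. So the column conditions say exactly that the paths are disjoint. By planarity, disjoint paths cannot join the endpoints in any other order. The Lindstr\"om--Gessel--Viennot lemma \cite{GV} therefore expresses the total weight as the determinant of the single-path sums.

Divide the sums for paths ending at $(\beta_r,L)$ by $\prod_{e=0}^{L-1}u(\beta_r,e)$, and let $L$ and $N$ tend to infinity. The paths from the $s$th starting point then give $\prod_{e=1-s}^{-1}u(\beta_r,e)$ times a sum over single rows. These rows begin at content $1-s$, end in $\beta_r,\beta_r,\dots$, repeat only elements of $B$, and are weighted relative to the constant row.

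Deleting two equal entries preserves the parity of the contents of all other entries. So deleting pairs of entries $\beta_{r'}$ with $r'<r$ accounts for the factor $\prod_{r'<r}(1-W(\beta_r,\beta_{r'}))^{-1}$. After we subtract $\beta_r$, a partition into distinct parts remains. Boulet \cite{Bo} proved that these partitions have the generating function $(-a,-abc;Q)_\infty/(ab;Q)_\infty$. With $a,b,c,d$ permuted according to the parities of $\beta_r$ and $s$, this is $F_s^+$ for even $\beta_r$ and $F_s^-$ for odd $\beta_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Suppose that all $\beta_r$ have the same parity. After we remove a common factor from each column, $\Delta_B$ is a Vandermonde determinant in the $v^{\beta_r}$. Also $W(\beta_s,\beta_r)=v^{2(\beta_r-\beta_s)}$. Comparing constant terms in Lemma~\ref{lem:det} gives
\[
Z_B=\prod_{s=1}^k\frac{F_s^\pm}{\prod_{r<s}(1+v^{\beta_r-\beta_s})},
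\]
with the upper sign in the even case. For each $s$ the denominator cancels distinct factors of $(-v^2;v^2)_\infty$. This proves (a) and the ``if'' part of (b).

For the converse, call a grading admissible if $v$ has degree $1$ and $\tau_0,\tau_1$ have any real degrees. Let $\mathcal R$ be the ring of series in $v^{\pm1},\tau_0^{\pm1},\tau_1^{\pm1}$ that have finitely many terms below any given degree, in every admissible grading. It contains the $F_s^\pm$.

It also contains $Z_B$. Indeed, a column with all entries in $B$ is a column of $\bar\pi$, and the entries outside $B$ in one row are distinct. So an array whose weight has $v$-degree $n$ differs from $\bar\pi$ in at most $k\sqrt{2n}$ columns. The exponents of $\tau_0$ and $\tau_1$ in its weight are therefore $O(\sqrt n)$.

Call a non-zero element of $\mathcal R$ \emph{split} if, in every admissible grading, its lowest homogeneous part is a product of complex Laurent polynomials with at most two terms. Lowest parts are multiplicative, and the irreducible factors of a binomial are binomials. So a product of two series is split if and only if both are.

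If $Z_B$ is a product as in (b), then the monomials in its factors are terms of $Z_B$, counted with multiplicity. In each admissible grading almost all of them have positive degree, so $Z_B$ is split. It remains to show that $Z_B$ is not split when $B$ contains both parities.

The substitution $\phi:\tau_e\mapsto v^2\tau_{e+1}$ is an automorphism of $\mathcal R$, and $\phi F$ is split exactly when $F$ is. Directly from the products,
\begin{align*}
\phi F_s^+&=\frac{F_s^+}{1+\tau_{s-1}v},\\
\phi(\tau_1\cdots\tau_{s-1}F_s^-)&=\frac{(1+\tau_0v)(1+\tau_1v)}{\tau_1v}\cdot\frac{v^{2(s-1)}\,\tau_1\cdots\tau_{s-1}F_s^-}{1+\tau_{s-1}v}.
\end{align*}
Let $B'$ arise from $B$ by adding $2$ to each odd element. These formulas show that $\phi\Delta_B$ and $\Delta_{B'}$ agree up to sign and finitely many monomial and binomial factors. By Lemma~\ref{lem:det}, $Z_B$ is split if and only if $Z_{B'}$ is. Also, $Z_B$ is unchanged when $2$ is added to every element of $B$. We may therefore assume that the least odd element of $B$ exceeds the greatest even element by one, say $\beta_r=\beta_{r+1}+1$. No other two elements of $B$ are then consecutive.

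Raising the first entries of rows $r$ and $r+1$ of $\bar\pi$ by one contributes the weights $\xi=v/\tau_{r-1}$ and $\zeta=v\tau_r$. Choose the admissible grading in which $\xi$ and $\zeta$ have degree $0$. Then $w(p,e)$ has degree $0$ if $p+e\equiv r-1\pmod 2$, and degree $2$ otherwise. So an array of degree $0$ differs from $\bar\pi$ only in the first column, and there by at most one in each cell.

These raises are independent, with one exception: row $r+1$ can be raised only if row $r$ is, because $\beta_r$ cannot repeat in a column. Hence the lowest part of $Z_B$ is divisible by $1+\xi+\xi\zeta$. This trinomial is irreducible in $\mathbb C[v^{\pm1},\xi^{\pm1},\zeta^{\pm1}]$, so $Z_B$ is not split.
\end{proof}

\section{Further Observations}\label{sec:further}

Theorem~\ref{thm:main} also applies to ordinary plane partitions. Give the box in row $r$ and column $s$ at height $h$ the weight $a$, $b$, $c$ or $d$ according as $(h-r,s-r)$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$ modulo $2$. This is the coloring of \cite{Yo}.

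\begin{corollary}\label{cor:pp}
The plane partitions with at most $2L$ rows and entries at most $2M$ have the generating function
\[
\prod_{r=1}^{L}\prod_{s=1}^{M}\frac1{(1-acQ^{r+s-2})(1-bdQ^{r+s-1})}\ \sum_{\kappa\subseteq(M^L)}s_\kappa(X)\,s_\kappa(Y).
\]
Here $X=(a,ab,abc,Q,aQ,\dots)$ begins with an odd letter, $Y=(1,d,cd,bcd,Q,\dots)$ begins with an even letter, and the parities alternate.
\end{corollary}

\begin{proof}
Take $B=\{1,\dots,2L\}$, $N=2L+2M$ and $R=\{0,\dots,N\}$. Then $\pi\mapsto\pi-\bar\pi$ is a weight-preserving bijection onto these plane partitions. We have $\delta=0$ and $\mu=\nu=(M^L)$. The quotient $H_\mu H_\nu/\Pi(R)$ retains the pairs with $p-\beta$ odd, which give the double product. Rotation by $180^\circ$ gives $s_{(M^L)/\eta}=s_\kappa$, where $\kappa$ is the complement of $\eta$. Finally, both sides have constant term $1$.
\end{proof}

As $L,M\to\infty$, the Cauchy identity turns Corollary~\ref{cor:pp} into Young's product formula \cite{Yo}.

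Other moduli are covered as well. If $B$ consists of even numbers and $R\supseteq B$, each entry contributes $(ab)^h$, $(ab)^ha$, $(cd)^h$ or $(cd)^hc$. Treat $ab$, $cd$, $a$ and $c$ as independent, and replace $a$ and $c$ by sums of monomials. An odd level then stands for any prescribed set of non-zero residues to any modulus. For one row this is the setting of Fu and Zeng \cite{FZ}. In addition, the proof of Lemma~\ref{lem:diag} does not use the periodicity of the $g_l$. That lemma therefore holds with two independent variables on every diagonal.

With two or more rows, the generating function for fixed $i$ and $j$ need not be a single product like \eqref{eq:BU}. For $m=1$, $B=\{2,0\}$ and $N=4$, the coefficient of $x^0y^2$ in $Z_{B,B,N}$ is
\[
q^5(1+q^3+2q^6+q^9).
\]
This polynomial is not palindromic, so it is not a power of $q$ times a quotient of factors $1\pm q^n$.

Our proof of Lemma~\ref{lem:values} involves cancellation, whereas for one row it amounts to deleting pairs of equal parts. We do not know a bijective proof in general.

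\end{document}
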